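\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\Ex}{\mathbb E}
\newcommand{\e}{\mathbf e}
\newcommand{\n}{\mathbf n}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}

\title[Moment Functions of Logarithmic Potentials]
{Rationality and Functional Equations for the Moment Functions of Logarithmic Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sinclair proved that the real and complex moment functions of the reciprocal Mahler's measure are rational functions with a functional equation, and he expected functional equations for other pullbacks of Mahler's measure. We show that his two formulae are the cases $d=1,2$ of one product formula, valid for polynomials with coefficients in a Euclidean space of any dimension $d$. We then treat every distance function defined by the continuous logarithmic potential of a compactly supported measure. Its moment functions are meromorphic on $\C$, and we find their positive poles and their exact order of vanishing at the origin. The complex moment functions are all rational precisely for pullbacks through univalent Laurent polynomials. For these we give explicit formulae, which cover the real moment functions when the Laurent polynomial is real. The functional equation holds only for line segments of length $4$. Up to translation, the reciprocal and skew-reciprocal Mahler's measures are the only real examples.
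\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the distribution of the values of multiplicative heights on polynomials of fixed degree. Let $\nu$ be a compactly supported probability measure on $\C$ for which
\[
u(z)=\int\log|z-t|\dd\nu(t)
\]
is finite and continuous. In particular $\nu$ has no atoms. We call
\begin{equation}\label{eq:Phi}
\Phi(f)=\exp\int\log|f(z)|\dd\nu(z)
\end{equation}
a \emph{potential distance function}. It is a multiplicative distance function in the sense of Sinclair \cite{S}, with root function $\phi=e^u$. We call $\Phi$ \emph{real} if $\phi(\bar z)=\phi(z)$.

Both families of examples in \cite{S} have this form. One consists of the functions $P_K$, where $\nu$ is the equilibrium measure of a regular compact set $K$. The other consists of the pullbacks $G^*\mu(f)=\mu(f\circ G)$ of Mahler's measure $\mu$ through nonconstant Laurent polynomials $G$. The reciprocal Mahler's measure is $\rho=(x+1/x)^*\mu=P_{[-2,2]}$.

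For $N\ge1$, the real moment function $F_N(\Phi;s)$ is the integral of $\Phi^{-s}$ over the monic real polynomials of degree $N$. The complex moment function $H_N(\Phi;s)$ is the integral of $\Phi^{-2s}$ over the monic complex ones. Chern and Vaaler \cite{CV} found that these are rational functions when $\Phi=\mu$. Sinclair \cite[Theorem 1.8]{S} proved that
\begin{equation}\label{eq:S}
H_N(\rho;s)=(2\pi)^N\prod_{n=1}^N\frac{s}{s^2-n^2},\qquad
F_N(\rho;s)=v_N\prod_{0\le j<N/2}\frac{s^2}{s^2-(N-2j)^2},
\end{equation}
with an explicit $v_N\in\Q$. He read the symmetry $s\mapsto-s$ as a functional equation, and suggested that other pullbacks should have one too.

We extend (\ref{eq:S}) to vectors of polynomials. We then decide, for each of its features, which potential distance functions share it.

\subsection{Vectors of Reciprocal Polynomials}

Let $\K$ be $\R$ or $\C$, let $E=\K^r$, and put $d=\dim_\R E$. An element $f$ of $E[x]$ is an $r$-tuple of polynomials. We define $\Phi(f)$ by (\ref{eq:Phi}), where $|f(z)|$ is the Euclidean norm on $\C^r$. Let $E_N$ be the space of elements of $E[x]$ of degree less than $N$, with Lebesgue measure on the coefficients. Fix a unit vector $\e\in E$ and set
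\[
Z^E_N(\Phi;s)=\int_{E_N}\Phi(\e x^N+g)^{-s}\dd g .
\]
We have $\max_i\Phi(f_i)\le\Phi(f)\le\max_{\supp\nu}|f|$. So in each degree $\Phi$ is comparable to a norm, and the integral converges for $\Re s>dN$. In this notation $F_N(\Phi;s)=Z_N^\R(\Phi;s)$ and $H_N(\Phi;s)=Z_N^\C(\Phi;2s)$.

\begin{theorem}\label{thm:rho}
For all $N,d\ge1$,
\[
Z_N^E(\rho;s)=(4\pi)^{dN/2}\left\{\prod_{n=1}^N\frac{\Gamma(dn)}{\Gamma(dn+1-d/2)}\right\}
\frac{s^{N+1}}{\prod_{j=0}^{dN}(s-dN+2j)} .
\]
\end{theorem}

The cases $d=1$ and $d=2$ are (\ref{eq:S}). The proofs in \cite{CV,S} begin by integrating over roots, which a vector of polynomials does not have in general. We instead write $\Phi^{-s}$ as an average of powers of Euclidean norms, using an identity of Cifarelli and Regazzini \cite{CR} for the Dirichlet process. A related positivity property of geometric means of norms appears in the work of Kalton, Koldobsky, Yaskin and Yaskina \cite{KKYY}. For $\rho$ the average factors into beta integrals, by the matrix model of Killip and Nenciu \cite{KN}.

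\subsection{The Poles and Zeros of Moment Functions}

The positive poles in (\ref{eq:S}), and a multiple zero at the origin, are present for every potential.

\begin{theorem}\label{thm:general}
Let $\Phi$ be any potential distance function. Then
\[
Z_N^E(\Phi;s)\Big/\Gamma\Big(\frac{s-dN}2\Big)
\]
extends to an entire function. This function is strictly positive on $(0,\infty)$, and it vanishes at $s=0$ to order exactly
\[
\kappa=\begin{cases}\lfloor N/2\rfloor+1&\text{if $\K=\R$ and $\supp\nu\not\subset\R$},\\ N+1&\text{otherwise.}\end{cases}
\]
\end{theorem}

Throughout, let $J=\lceil N/2\rceil$. By the theorem, the poles of $F_N(\Phi;s)$ are simple and lie among $N,N-2,N-4,\dots$, and each positive term of this list is a pole. The zero at the origin has order $2J$ if $\supp\nu\subset\R$ and order $J$ otherwise. This accounts for the difference between $\rho$ and $\mu$. The zero of $H_N(\Phi;s)$ at the origin always has order $N$.

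\subsection{The Moment Functions of a Continuum}

Let $K$ be a compact connected set of capacity $1$; no smoothness is assumed. Let
\[
\Psi(w)=w+b_0+b_1w^{-1}+b_2w^{-2}+\cdots
\]
map $|w|>1$ conformally onto the unbounded component of $\C\setminus K$. For $\n\in\Z^N$, let $c_\n$ be the coefficient of $w_1^{n_1}\cdots w_N^{n_N}$ in
\[
\prod_{i=1}^Nw_i\Psi'(w_i)\prod_{i<l}\big(\Psi(w_l)-\Psi(w_i)\big).
\]
It vanishes unless every $n_i$ is nonzero and at most $N$, and the sums below are restricted to such $\n$.

\begin{theorem}\label{thm:formula}
Suppose that $\Re s>N$ or $s\notin\Z$. Then
\begin{equation}\label{eq:H}
H_N(P_K;s)=\pi^N\sum_{n_1<\dots<n_N}|c_\n|^2\prod_{i=1}^N\frac{s}{n_i(s-n_i)} .
\end{equation}
If $K$ is symmetric about $\R$, then also
\begin{equation}\label{eq:F}
F_N(P_K;s)=2^N\sum_{\n}c_\n\,
\frac{\prod_{i<l}(n_l-n_i)^{(-1)^{l-i}}}{\prod_{i\ \mathrm{odd}}n_i}
\prod_{i\equiv N\bmod 2}\frac{s}{s-n_i},
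\end{equation}
where $\n$ runs over the vectors with $n_i\equiv i\bmod2$ and $n_i<n_{i+2}$. Both series converge absolutely. All zeros of $H_N(P_K;s)$ lie in $(-\infty,0]$.
\end{theorem}

For the unit disk each sum has the single term $\n=(1,\dots,N)$, and we recover the formulae of \cite{CV}. The Hermitian form behind (\ref{eq:H}) was studied asymptotically for smooth $K$ by Sinclair and Yattselev \cite{SY1}. Its limit at $s=+\infty$ was related to the Grunsky operator by Johansson and Viklund \cite{JV}. In the real case, the exact evaluations known to us concern the disk and the interval \cite{CV,S,SY2,SY3}. Rationality for the ellipses $\Psi=w+t/w$ is stated without proof in \cite[Theorem 1.9]{S}.

\subsection{Rationality and Functional Equations}

The sums in Theorem \ref{thm:formula} are finite when $\Psi$ is a Laurent polynomial. Among all potentials, this is the only source of rationality.

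\begin{theorem}\label{thm:rational}
For a potential distance function $\Phi$, the following are equivalent.
\begin{enumerate}
\item[(a)] $H_N(\Phi;s)$ is a rational function for every $N$.
\item[(b)] $\Phi=G^*\mu$, where $G=x+b_0+b_1x^{-1}+\dots+b_mx^{-m}$ is injective on $|x|>1$.
\end{enumerate}
If $\Phi$ is real, these conditions imply:
\begin{enumerate}
\item[(c)] $F_N(\Phi;s)$ is a rational function for every $N$.
\end{enumerate}
If in addition $\phi(-z)=\phi(z)$, then all three are equivalent.
\end{theorem}

The functional equation is much rarer.

\begin{theorem}\label{thm:fe}
Let $\Phi$ be a potential distance function.
\begin{enumerate}
\item[(i)] $H_1(\Phi;s)$ is even or odd if and only if $\Phi=(x+b_0+b_1/x)^*\mu$ with $|b_1|=1$. In that case $H_N(\Phi;s)=H_N(\rho;s)$ for all $N$.
\item[(ii)] Suppose $\Phi$ is real and $\phi\ge1$. Each $F_N(\Phi;s)$ is even or odd if and only if $\Phi=(x+b_0\pm1/x)^*\mu$ with $b_0\in\R$. For the minus sign,
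\begin{equation}\label{eq:skew}
F_N(\Phi;s)=\frac{1\cdot3\cdots(2J-1)}{s^J}\,F_N(\rho;s).
\end{equation}
\end{enumerate}
\end{theorem}

The condition $\phi\ge1$ holds for every pullback through a nonconstant element of $\Z[x,1/x]$. Thus, for the symmetry $s\mapsto-s$, the expectation in \cite{S} is met by just one new real example up to translation. It is Mahler's measure on $\R[x-1/x]$, which corresponds to the skew-reciprocal polynomials studied by Liechti \cite{L}.

These two theorems determine all real potential distance functions for which $F_N$ and $H_N$ together are rational, or together have the functional equation. For the $F_N$ alone we leave two points open. We do not know whether (c) implies (b) when $\phi$ is not even, or whether $\phi\ge1$ is needed in (ii).

\subsection{The Number of Integer Polynomials of Bounded Distance}

\begin{corollary}
Fix $N$ and $r$, and put $n=r(N+1)$. As $T\to\infty$,
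\[
\#\{f\in\Z^r[x]:\deg f\le N,\ \rho(f)\le T\}
=\frac{2\pi^{r/2}}{n\,\Gamma(r/2)}\,Z_N^{\R^r}(\rho;n)\,T^n+O(T^{n-1}).
\]
For $r=1$ we may replace $\rho$ by $G^*\mu$, with $G$ real and as in Theorem \ref{thm:rational}(b). The leading constant is then rational if $G\in\Q[x,1/x]$. For $G=x-1/x$ it is $1\cdot3\cdots(2J-1)/(N+1)^J$ times the constant for $\rho$.
\end{corollary}

\begin{proof}
Mahler's measure is semialgebraic in each degree \cite[Lemma 4.1]{B}, and $\rho(f)^2=\rho(\sum f_i^2)$. So the unit star bodies in question are compact and semialgebraic. By Davenport's lemma \cite{D}, the count is $T^n$ times the volume plus $O(T^{n-1})$. To find the volume, write $f=t(\e x^N+g)$ with $t>0$ and $|\e|=1$, and integrate $t^{n-1}$ over $0<t\le\Phi(\e x^N+g)^{-1}$. This gives the stated constant. The last two assertions follow from (\ref{eq:F}) and (\ref{eq:skew}).
\end{proof}

\section{The Proof of Theorem \ref{thm:rho}}

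We first compute the moment function of a Euclidean norm. Let $\tau$ be a probability measure on $\C$ with compact infinite support, and put $\|f\|_\tau^2=\int|f|^2\dd\tau$. Let $h_n$ be the minimum of $\|p\|_\tau^2$ over monic $p\in\K[x]$ of degree $n$, so that $h_0=1$.

Expand $\e x^N+g$ in the minimizers, which are orthogonal. This change of variables has Jacobian $1$, and it gives $\|\e x^N+g\|_\tau^2=h_N+\sum_{n<N}h_n|y_n|^2$ with $y_n\in E$. Hence, for $\Re s>dN$,
\begin{equation}\label{eq:euclid}
\int_{E_N}\|\e x^N+g\|_\tau^{-s}\dd g=\pi^{dN/2}\frac{\Gamma(\frac{s-dN}2)}{\Gamma(\frac s2)}\,Y_s(\tau),
\qquad Y_s(\tau)=\prod_{n=1}^N\Big(\frac{h_n}{h_{n-1}}\Big)^{\frac{dn-s}2}.
\end{equation}

We shall average over $\tau$ by means of Dirichlet's integral. If $(w_1,\dots,w_m)$ has the Dirichlet distribution with parameters $\theta_i$ of sum $\theta$, and all $q_i>0$, then
\begin{equation}\label{eq:dirichlet}
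\Ex\Big(\sum w_iq_i\Big)^{-\theta}=\prod q_i^{-\theta_i}.
\end{equation}

A probability measure $\tau$ on $[-2,2]$ is the image under $z+1/z$ of a conjugation invariant measure on the unit circle. Let $\alpha_0,\alpha_1,\dots$ be the Verblunsky coefficients of the latter. Every sequence in $(-1,1)$ arises from exactly one $\tau$, which has infinite support. The moments of $\tau$ are polynomials in the $\alpha_k$, and the Geronimus relations give
\begin{equation}\label{eq:ger}
h_n/h_{n-1}=(1-\alpha_{2n-3})(1-\alpha_{2n-2}^2)(1+\alpha_{2n-1}),\qquad\alpha_{-1}=-1;
\end{equation}
see \cite[\S2]{KN}.

\begin{lemma}\label{lem:jacobi}
Let $s=2\theta>0$. Let the $\alpha_k$ be independent, with densities
\[
\frac{\Gamma(\theta+1)}{\sqrt\pi\,\Gamma(\theta+\frac12)}(1-\alpha^2)^{\theta-\frac12}\quad(k\text{ even}),\qquad
\frac{\Gamma(\theta+\frac12)}{\sqrt\pi\,\Gamma(\theta)}(1-\alpha)^\theta(1+\alpha)^{\theta-1}\quad(k\text{ odd})
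\]
on $(-1,1)$. Then $\Ex\|f\|_\tau^{-s}=\rho(f)^{-s}$ for every nonzero $f\in E[x]$.
\end{lemma}

We deduce the theorem before proving the lemma. Take $s=2\theta>dN$ real. By Tonelli's theorem, $Z_N^E(\rho;s)$ is the expectation of (\ref{eq:euclid}). The two normalizing constants in the lemma have product $\theta/\pi$. When (\ref{eq:ger}) is inserted in $Y_s$, the parameter $\theta$ cancels from every integral but the last:
\begin{multline*}
\Ex Y_s=2^{\frac d2-\theta}\Big(\frac\theta\pi\Big)^N
\prod_{n=1}^N\int_{-1}^1(1-\alpha^2)^{\frac{dn-1}2}\dd\alpha\\
\times\prod_{n=1}^{N-1}\int_{-1}^1(1-\alpha)^{\frac{d(n+1)}2}(1+\alpha)^{\frac{dn}2-1}\dd\alpha
\times\int_{-1}^1(1-\alpha)^\theta(1+\alpha)^{\frac{dN}2-1}\dd\alpha .
\end{multline*}
The three kinds of integral are equal to
\[
\frac{\sqrt\pi\,\Gamma(\frac{dn+1}2)}{\Gamma(\frac{dn}2+1)},\qquad
2^{dn+\frac d2}\,\frac{\Gamma(\frac{d(n+1)}2+1)\Gamma(\frac{dn}2)}{\Gamma(dn+\frac d2+1)},\qquad
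2^{\theta+\frac{dN}2}\,\frac{\Gamma(\theta+1)\Gamma(\frac{dN}2)}{\Gamma(\theta+1+\frac{dN}2)} .
\]
The powers of $2$ multiply to $2^{dN(N+1)/2}$. The factors $\Gamma(\frac{dn}2+1)$ telescope to $1/\Gamma(\frac d2+1)$. The duplication formula gives $\sqrt\pi\,\Gamma(\frac{dn}2)\Gamma(\frac{dn+1}2)=2^{1-dn}\pi\,\Gamma(dn)$. Therefore
\[
\Ex Y_s=s^N\frac{\Gamma(\theta+1)}{\Gamma(\theta+1+dN/2)}\prod_{n=1}^N\frac{\Gamma(dn)}{\Gamma(dn+1-d/2)} .
\]
The theorem follows for real $s$, and hence for all $s$, because
\[
\frac{\Gamma(\theta-dN/2)\,\Gamma(\theta+1)}{\Gamma(\theta)\,\Gamma(\theta+1+dN/2)}=\frac{2^{dN}s}{\prod_{j=0}^{dN}(s-dN+2j)} .
\]

\subsection{The Proof of Lemma \ref{lem:jacobi}}

We take a high temperature limit of the Jacobi ensemble. Such limits are related to Dirichlet processes by Nakano, Trinh and Trinh \cite{NTT}; we prove the case that we need.

Here $\nu$ is the arcsine law on $[-2,2]$. Let $(x_1,\dots,x_m)$ have density proportional to $|\Delta|^\beta$ with respect to $\nu^{\otimes m}$, where $\Delta$ is the Vandermonde determinant. Let $(w_1,\dots,w_m)$ be an independent Dirichlet vector with all parameters $\beta/2$, and put $\tau_m=\sum w_i\delta_{x_i}$. By \cite[Theorem 2 and \S5]{KN}, with $a=b=-1/2$, the coefficients $\alpha_0,\dots,\alpha_{2m-2}$ of $\tau_m$ are independent. Their densities are proportional to
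\[
(1-\alpha^2)^{\frac{2m-k-2}4\beta-\frac12}\quad(k\text{ even}),\qquad
(1-\alpha)^{\frac{2m-k-3}4\beta}(1+\alpha)^{\frac{2m-k-1}4\beta-1}\quad(k\text{ odd}).
\]
Take $\beta=2\theta/m$. As $m\to\infty$ these laws tend to those in the lemma. Let $q$ be a polynomial that is positive on $[-2,2]$. Then $(\int q\dd\tau_m)^{-\theta}$ is a bounded continuous function of a fixed number of the $\alpha_k$. So, by (\ref{eq:dirichlet}),
\begin{equation}\label{eq:limit}
\Ex\Big(\int q\dd\tau\Big)^{-\theta}=\lim_{m\to\infty}\Ex\exp\Big(-\frac\theta m\sum_{i=1}^m\log q(x_i)\Big).
\end{equation}

The monic Chebyshev polynomials are bounded by $2$ on $[-2,2]$, so Hadamard's inequality gives $|\Delta|\le(4m)^{m/2}$. Since $u=0$ on $[-2,2]$, Jensen's inequality gives $\int|\Delta|^\beta\dd\nu^{\otimes m}\ge1$. The density of $(x_i)$ is therefore at most $(4m)^\theta$. Under $\nu^{\otimes m}$, a fixed deviation of $\frac1m\sum\log q(x_i)$ from its mean has exponentially small probability, by Hoeffding's inequality. Hence the limit in (\ref{eq:limit}) is $\exp(-\theta\int\log q\dd\nu)$. Now take $q=|f|^2+\varepsilon$ on $\R$, let $\varepsilon\downarrow0$, and use monotone convergence. \qed

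\section{The Proof of Theorem \ref{thm:general}}

The plan is to continue $Z_N^E(\Phi;s)$ and (\ref{eq:euclid}) by the same linear procedure. We can then average (\ref{eq:euclid}) even where the defining integrals diverge.

\subsection{The Continuation}

Let $V=\R\e x^N\oplus E_N$. Choose an even function $\chi\ge0$ in $C_c^\infty(V\setminus\{0\})$ with $\int_0^\infty\chi(tf)\dd t/t=1$ for all $f\ne0$. Let $D$ denote either $\Phi$ or $\|\cdot\|_\tau$, where $\tau$ is a probability measure with infinite support contained in $\supp\nu$. Set
\[
M_D(t,s)=\int_{E_N}\chi(t\e x^N+g)\,D(t\e x^N+g)^{-s}\dd g .
\]
This is entire in $s$. In $t$ it is even, bounded and compactly supported. The substitution $g\mapsto tg$ shows that, for $\Re s>dN$,
\begin{equation}\label{eq:mellin}
\int_{E_N}D(\e x^N+g)^{-s}\dd g=\int_0^\infty t^{s-dN-1}M_D(t,s)\dd t .
\end{equation}
Although $\Phi$ need not be differentiable, $M_\Phi$ is smooth near $t=0$.

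\begin{lemma}\label{lem:smooth}
There are $\delta>0$ and a compact set $\mathcal C\subset E_N\setminus\{0\}$, both independent of $D$, with the following property. For $|t|\le\delta$, each derivative $\partial_t^kM_D(t,s)$ exists, is entire in $s$, and satisfies
\[
|\partial_t^kM_D(t,s)|\le C_k(s)\int_{\mathcal C}D(g)^{-\Re s}\dd g,
\]
where $C_k(s)$ is locally bounded and independent of $D$.
\end{lemma}

The proof is given at the end of the section. Put $z=s-dN$ and $a_j(s)=\partial_t^{2j}M_D(0,s)/(2j)!$. For each $k$, the right side of (\ref{eq:mellin}) equals
\begin{equation}\label{eq:finitepart}
\int_0^\delta t^{z-1}\Big(M_D-\sum_{j<k}a_jt^{2j}\Big)\dd t+\int_\delta^\infty t^{z-1}M_D\dd t+\sum_{j<k}\frac{a_j\,\delta^{z+2j}}{z+2j}.
\end{equation}
After division by $\Gamma(z/2)$ this is holomorphic for $\Re z>-2k$. Thus (\ref{eq:mellin}) divided by $\Gamma(z/2)$ extends to an entire function $\Xi_D(s)$. For $D=\|\cdot\|_\tau$, equation (\ref{eq:euclid}) and the identity theorem give $\Xi_D(s)=\pi^{dN/2}Y_s(\tau)/\Gamma(s/2)$ for all $s$.

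\subsection{Positivity}

Fix $s=2\theta>0$. Let $z_1,z_2,\dots$ have law $\nu$, and let $B_1,B_2,\dots$ have distribution function $b^\theta$ on $[0,1]$, all independently. Put
\[
\tau=\sum_{i\ge1}B_1\cdots B_{i-1}(1-B_i)\,\delta_{z_i}.
\]
Almost surely this is a probability measure with infinite support. By Sethuraman \cite{Se} it is a Dirichlet process: for each finite Borel partition $(A_i)$, the vector $(\tau(A_i))$ has the Dirichlet distribution with parameters $\theta\nu(A_i)$.

Approximate $|f|^2+\varepsilon$ uniformly on $\supp\nu$ by simple functions, apply (\ref{eq:dirichlet}), and let $\varepsilon\downarrow0$. This gives the identity of Cifarelli and Regazzini in the form
\[
\Ex\|f\|_\tau^{-s}=\Phi(f)^{-s}\qquad(f\ne0).
\]
Consequently $\Ex M_{\|\cdot\|_\tau}(t,s)=M_\Phi(t,s)$, and the bound in Lemma \ref{lem:smooth} has finite expectation. The expectation therefore commutes with the $t$-derivatives and the integrals in (\ref{eq:finitepart}). We conclude that
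\begin{equation}\label{eq:positive}
\Xi_\Phi(s)=\frac{\pi^{dN/2}}{\Gamma(s/2)}\,\Ex Y_s(\tau)>0\qquad(s>0).
\end{equation}

\subsection{The Order at the Origin}

By (\ref{eq:positive}), it is enough to show that $\Ex Y_s\asymp\theta^{\kappa-1}$ for $0<s\le1/2$. The ratios $h_n/h_{n-1}$ are at most $\max_{\supp\nu}|z|^2$, and their exponents in $Y_s$ lie in $[1/4,dN/2]$. Hence
\[
h_N^{dN/2}\ll Y_s\ll h_N^{1/4}.
\]
Here and below the constants do not depend on $s$ or $\tau$.

By the definition of $\kappa$, some monic $p\in\K[x]$ of degree $N$, with bounded roots, vanishes at $z_1,\dots,z_{\kappa-1}$. The other atoms of $\tau$ have total mass $B_1\cdots B_{\kappa-1}$, so $h_N\ll B_1\cdots B_{\kappa-1}$. Since $\Ex B_i^{1/4}\le4\theta$, we get $\Ex Y_s\ll\theta^{\kappa-1}$.

For the lower bound, let $\eta$ be the minimum of $\sum_{i\le\kappa}|p(z_i)|^2$ over monic $p\in\K[x]$ of degree $N$. Then $\eta>0$ with positive probability. If $\kappa=N+1$, this is because the $z_i$ are almost surely distinct. In the other case, the $2\kappa>N$ points $z_i,\bar z_i$ are distinct with positive probability.

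Consider the event that $B_1,\dots,B_{\kappa-1}\in[\frac14,\frac12]$ and $B_\kappa\le\frac12$. It is independent of $\eta$, and its probability is $(2^{-\theta}-4^{-\theta})^{\kappa-1}2^{-\theta}\gg\theta^{\kappa-1}$. On this event $h_N\ge4^{-\kappa}\eta$. The law of $\eta$ does not involve $\theta$, so $\Ex Y_s\gg\theta^{\kappa-1}$. This proves the theorem.

\subsection{The Proof of Lemma \ref{lem:smooth}}

Let $g^0\in E_N$ be nonzero, and pick a nonzero component $g^0_i$. Choose an open disk centered at $0$ that contains $\supp\nu$ and has no zero of $g_i^0$ on its boundary. For $g$ near $g^0$, let $U_g$ be the monic polynomial of degree $N$ whose zeros are those of $g_i$ in the disk, together with as many further zeros at the origin as are needed.

Then $U_g\in\K[x]$. It depends smoothly on $g$, since the power sums of its zeros are contour integrals. The complementary factor of $g_i$ is continuous in $g$ and has no zeros in the closed disk. So, for all $g$ near $g^0$,
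\begin{equation}\label{eq:U}
|U_g(z)|\le C|g(z)|\qquad(z\in\supp\nu).
\end{equation}

The map $(t,g)\mapsto g+tU_g\e$ is the identity at $t=0$, and the coefficient of $x^N$ in its value is $t\e$. It is therefore a chart of $V$ near $g^0$. Finitely many such charts cover $E_N\cap\supp\chi$, and hence cover the part of $\supp\chi$ where $|t|$ is small. A partition of unity gives, for small $|t|$,
\[
M_D(t,s)=\sum_l\int_{\mathcal C}\psi_l(t,g)\,D(g+tU_g^{(l)}\e)^{-s}\dd g .
\]
The $\psi_l$ are smooth and compactly supported in the charts. Neither they nor $\mathcal C$ depend on $D$.

By (\ref{eq:U}), on $\supp\nu$ we have
\[
|g+tU_g\e|^2=|g|^2(1+\gamma_1t+\gamma_2t^2),
\]
with functions satisfying $|\gamma_1|\le2C$ and $|\gamma_2|\le C^2$. Thus $D(g+tU_g\e)^{-s}=D(g)^{-s}e^{-sL(t)/2}$, where $L(t)$ is
\[
\int\log(1+\gamma_1t+\gamma_2t^2)\dd\nu\qquad\text{or}\qquad
\log\int(1+\gamma_1t+\gamma_2t^2)\frac{|g|^2\dd\tau}{\|g\|_\tau^2}.
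\]
In both cases $L$ is holomorphic and bounded by $\log2$ on the complex disk $|t|\le1/(5C)$. Cauchy's estimates justify differentiation under the integral sign and give the stated bound. \qed

\section{The Proof of Theorem \ref{thm:formula}}

Let $\Phi$ be any potential distance function, and let $\lambda_2$ denote area. For $\Re s>N$ and polynomials $P,Q$ of degree less than $N$, put
\[
\la P|Q\ra=\int_\C\phi^{-2s}P\overline Q\dd\lambda_2 .
\]
When $\Phi$ is real, put also $I(P)=\int_\R\phi^{-s}P\dd x$ and
\begin{multline*}
\la P,Q\ra=\iint_{\R^2}\phi(x)^{-s}\phi(y)^{-s}P(x)Q(y)\sgn(y-x)\dd x\dd y\\
-2i\int_\C\phi(z)^{-2s}P(\bar z)Q(z)\sgn(\Im z)\dd\lambda_2(z).
\end{multline*}
Let $P_n$ be monic of degree $n-1$ for $1\le n\le N$. Sinclair \cite[Theorems 1.12 and 1.14]{S} proved that $H_N=\det(\la P_m|P_n\ra)$, and that $F_N$ is the Pfaffian of $(\la P_m,P_n\ra)$. For odd $N$ the latter matrix is bordered antisymmetrically, with entry $I(P_m)$ in position $(m,N+1)$.

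Near infinity, $\phi$ is the modulus of $z\exp\int\log(1-t/z)\dd\nu(t)$. Let $\Psi(w)=w+b_0+b_1/w+\cdots$ be the inverse of this function. Call $R>1$ \emph{admissible} if $\Psi$ is univalent on a neighborhood of $|w|\ge R$, maps that set onto $\{\phi\ge R\}$, and satisfies $\phi(\Psi(w))=|w|$ there. All large $R$ are admissible. In the setting of Theorem \ref{thm:formula}, $\Psi$ is the exterior map and every $R>1$ is admissible.

Write
\[
w\Psi'(w)P(\Psi(w))=\sum_jp_jw^j,
\]
and define $q_j$ from $Q$ in the same way. The left side is $w$ times a derivative, so $p_0=0$. Also $p_j=0$ for $j>N$. A subscript $R$ on a form means that $\phi$ is replaced by $\max\{\phi,R\}$.

\begin{lemma}\label{lem:forms}
If $R$ is admissible, then
\begin{align}
\la P|Q\ra_R&=\pi\sum_{j\ne0}p_j\overline{q_j}\,\frac{s\,R^{2j-2s}}{j(s-j)},\qquad
I_R(P)=\sum_{j\ \mathrm{odd}}p_j\,\frac{2s\,R^{j-s}}{j(s-j)},\label{eq:forms1}\\
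\la P,Q\ra_R&=\sum_{j\ \mathrm{odd},\ k\ \mathrm{even}}(p_jq_k-p_kq_j)\,\frac{4s\,R^{j+k-2s}}{j(k-j)(s-k)} .\label{eq:forms2}
\end{align}
Put $S(Q)=2\sum_{k\ \mathrm{even}}q_kR^{k-s}/(s-k)$ and $\epsilon(P)=I(P)-I_R(P)$. The functions
\[
\la P|Q\ra-\la P|Q\ra_R,\qquad\epsilon(P),\qquad
\la P,Q\ra-\la P,Q\ra_R-\epsilon(P)S(Q)+\epsilon(Q)S(P)
\]
are entire in $s$. If $\phi\ge1$, they are bounded on $\Re s\ge0$.
\end{lemma}

Assume the lemma for now, and let $\Phi=P_K$. By Green's formula, the integral of $|P|^2$ over $\{\phi\le R\}$ is $\pi\sum|p_j|^2R^{2j}/j$. This is nonnegative for all $R>1$, so $\sum|p_j|^2/|j|<\infty$. The kernel $|jk|^{-1/2}|k-j|^{-1}$ is square summable over distinct nonzero $j,k$.

By the Cauchy--Schwarz inequality, the series (\ref{eq:forms1}) and (\ref{eq:forms2}) therefore converge absolutely at $R=1$. They do so locally uniformly in $s$ away from the integers not exceeding $N$. Letting $R\downarrow1$, we find that the forms of $P_K$ are given by these series with $R=1$.

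Take $P_m=x^{m-1}$, and let $\mathbf v_j\in\C^N$ be the vector of the coefficients $p_j$ of $P_1,\dots,P_N$. By Vandermonde's formula, $\det(\mathbf v_{n_1},\dots,\mathbf v_{n_N})=c_\n$. So (\ref{eq:H}) follows from the Cauchy--Binet formula.

If $s\notin\R$ and $P\ne0$, then $\la P|P\ra=\pi\sum|p_j|^2\big(\frac1j+\frac1{s-j}\big)$ has nonzero imaginary part. The Gram matrix is then nonsingular. So the zeros of $H_N$ are real, and by Theorem \ref{thm:general} none of them is positive.

For $N=2J$, the Pfaffian is the coefficient of the volume form in $\omega^{\wedge J}/J!$, where
\[
\omega=\sum_{j\ \mathrm{odd},\ k\ \mathrm{even}}\frac{4s}{j(k-j)(s-k)}\,\mathbf v_j\wedge\mathbf v_k .
\]
Expanding gives a sum over $\n=(j_1,k_1,\dots,j_J,k_J)$, with increasing odd $j_a$ and increasing even $k_a$. Its terms are
\[
c_\n\prod_{a=1}^J\frac{4s}{j_a(s-k_a)}\cdot\det\Big(\frac1{k_b-j_a}\Big),
\quad\text{where}\quad
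\det\Big(\frac1{k_b-j_a}\Big)=\frac{\prod_{a<b}(k_b-k_a)(j_a-j_b)}{\prod_{a,b}(k_b-j_a)}
\]
by Cauchy's formula. Writing each difference as $n_l-n_i$ with $i<l$ changes $\binom J2$ signs in the numerator and as many in the denominator. This gives (\ref{eq:F}).

For $N=2J-1$, the border adds $\sum_{j\ \mathrm{odd}}\frac{2s}{j(s-j)}\mathbf v_j\wedge\mathbf v_*$ to $\omega$, where $\mathbf v_*$ is the new basis vector. Every nonzero term contains $\mathbf v_*$. So the same expansion holds with $k_J=s$ in the Cauchy determinant, and with $2s$ in place of $4s/(s-k_J)$. The factors $s-k_a$ cancel, and we again obtain (\ref{eq:F}).

\subsection{The Proof of Lemma \ref{lem:forms}}

For the Hermitian form, Green's formula on $\{\phi\le R\}$ gives $\pi\sum p_j\overline{q_j}R^{2j-2s}/j$. Polar coordinates on $|w|>R$ give $\pi\sum p_j\overline{q_j}R^{2j-2s}/(s-j)$. The sum is as stated.

Now let $\Phi$ be real. Then $\Psi$ has real coefficients and, being injective, preserves the sign of the imaginary part. So $\{\phi\le R\}$ meets $\R$ in $[a,b]=[\Psi(-R),\Psi(R)]$. Let $\tilde P$ be the primitive of $P$ with $\tilde P(\Psi(w))=\sum p_jw^j/j$, and define $\tilde Q$ likewise. The parts of $I_R(P)$ over $(-\infty,a)$, $[a,b]$ and $(b,\infty)$ are
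\[
\sum_j(-1)^{j-1}p_j\frac{R^{j-s}}{s-j},\qquad \sum_{j\ \mathrm{odd}}2p_j\frac{R^{j-s}}j,\qquad \sum_jp_j\frac{R^{j-s}}{s-j}.
\]
This proves (\ref{eq:forms1}).

We split $\la P,Q\ra_R$ into three antisymmetric parts, and find the coefficient of $p_jq_kR^{j+k-2s}$ in each.

\emph{The inner part.} Here all variables lie in $\{\phi\le R\}$, and we omit the constant factor $R^{-2s}$. The real integral is
\[
\int_a^b(\tilde P\dd\tilde Q-\tilde Q\dd\tilde P)+\tilde P(b)\tilde Q(a)-\tilde P(a)\tilde Q(b).
\]
By Stokes' theorem, the complex integral is $-\oint\big(\tilde P(\bar z)\dd\tilde Q(z)-\tilde Q(\bar z)\dd\tilde P(z)\big)$, taken around the upper half of $\{\phi\le R\}$. The two integrals along $[a,b]$ cancel. The remaining coefficient is
\[
\frac1{jk}\Big\{(-1)^k-(-1)^j-i\int_0^\pi\big(ke^{i(k-j)t}-je^{i(j-k)t}\big)\dd t\Big\}.
\]
It is $0$ if $j\equiv k\bmod2$, and it is $4/(j(k-j))$ if $j$ is odd and $k$ is even.

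\emph{The mixed part.} Here exactly one of $x,y$ lies in $[a,b]$. This part is
\begin{equation}\label{eq:mixed}
S(Q)\int_a^bR^{-s}P\dd x-S(P)\int_a^bR^{-s}Q\dd x .
\end{equation}
The coefficient is $0$ if $j\equiv k$, and it is $4/(j(s-k))$ if $j$ is odd and $k$ is even.

\emph{The outer part.} Here all variables lie in $\{\phi>R\}$, and we change variables by $\Psi$. Put $A=s-j$ and $B=s-k$. Pairs $x,y$ on the same side of $[a,b]$, pairs on opposite sides, and the complex integral contribute respectively
\[
\frac{(1-(-1)^{j+k})(A-B)}{AB(A+B)},\qquad\frac{(-1)^k-(-1)^j}{AB},\qquad
\frac{-2i}{A+B}\int_{-\pi}^\pi e^{i(k-j)t}\sgn t\dd t .
\]
All three vanish if $j\equiv k$. For $j$ odd and $k$ even, their sum is
\[
\frac{2(A-B)}{AB(A+B)}+\frac2{AB}+\frac8{(A-B)(A+B)}=\frac4{B(A-B)}=\frac4{(s-k)(k-j)} .
\]
The cancellation of $A+B$ is the one observed for $\mu$ and $\rho$ in \cite{S}.

Adding the three parts gives (\ref{eq:forms2}), since
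\[
\frac4{j(k-j)}+\frac4{j(s-k)}+\frac4{(s-k)(k-j)}=\frac{4s}{j(k-j)(s-k)} .
\]

Finally, replace $\max\{\phi,R\}$ by $\phi$. The outer parts do not change, and (\ref{eq:mixed}) changes by $\epsilon(P)S(Q)-\epsilon(Q)S(P)$. Every other change is an integral over a compact set on which $\phi$ is positive. Such an integral is entire, and it is bounded on $\Re s\ge0$ when $\phi\ge1$. \qed

\section{The Proofs of Theorems \ref{thm:rational} and \ref{thm:fe}}

For admissible $R$, the numbers $p_jR^j$ decay geometrically as $j\to-\infty$. Lemma \ref{lem:forms} thus has three consequences for an arbitrary potential distance function, assumed real in the statements about $F_N$.
\begin{enumerate}
\item[(A)] $H_1$ has residue $\pi$ at $1$, and residue $\pi k^2|b_k|^2$ at $-k$ for $k\ge1$. Similarly $F_1$ has residue $2$ at $1$, and residue $-2kb_k$ at $-k$ for odd $k\ge1$.
\item[(B)] If $b_k=0$ for all $k>m$, then $H_N$ and $F_N$ have no poles to the left of $-mN$.
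\item[(C)] If $\phi\ge1$, then $F_N$ is bounded on $\{\Re s\ge0,\ |s|\ge N+1\}$.
\end{enumerate}
The residues in (A) see only the behavior of $\phi$ near infinity, and this does not determine $\nu$. The next lemma recovers $\nu$ by letting the degree grow.

\begin{lemma}\label{lem:rigid}
Let $E=\C$, or let $E=\R$ and $\Phi$ be real. Suppose that every $Z_N^E(\Phi;s)$ is rational, with no poles to the left of $-CN$ for some fixed $C$. Then $\Phi=P_K$ for a compact connected set $K$ of capacity $1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
Assume (b). By \cite[Theorem 1.2]{S}, $\Phi=P_K$, where $K$ is the complement of $G(\{|w|>1\})$. Since $\Psi=G$, the sums in Theorem \ref{thm:formula} are finite. This gives (a), and also (c) when $\Phi$ is real.

Assume (a). By (A), $\Psi$ is a Laurent polynomial. By (B) and Lemma \ref{lem:rigid}, $\Phi=P_K$ for a continuum $K$ of capacity $1$. The exterior map of $K$ agrees with $\Psi$ near infinity, and hence on $|w|>1$. So $\Psi$ is injective there, and $\Phi=\Psi^*\mu$.

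If $\phi$ is even, then $b_k=0$ for even $k$. In that case (c) and (A) show that $\Psi$ is a Laurent polynomial, and the same argument applies with $E=\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fe}]
(i) Rigid motions of the roots preserve Lebesgue measure on monic complex polynomials. So all segments of length $4$ have the same $H_N$ as $[-2,2]$.

Conversely, suppose $H_1$ is even or odd. Its only positive pole is $1$. By (A) it must be odd, with $|b_1|=1$ and $b_k=0$ for $k\ge2$. After a rigid motion, $\Psi=w+1/w$. Then $u$ agrees near infinity with the potential $u_0\ge0$ of $\rho$. The function
\[
A(t)=\lambda_2\{u\le t\}-\lambda_2\{u_0\le t\}
\]
is bounded and has compact support, and
\[
H_1(\Phi;s)-H_1(\rho;s)=2s\int_\R A(t)e^{-2st}\dd t .
\]
The left side is odd, so $A(-t)=A(t)$ almost everywhere. Since $A(t)\ge0$ for $t<0$, we get $\int A\ge0$.

On the other hand, $u_0-u$ has compact support, and $(\Im z)^2/2$ has Laplacian $1$. Integration by parts gives
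\[
\int_\R A(t)\dd t=\int_\C(u_0-u)\dd\lambda_2=-\pi\int(\Im z)^2\dd\nu(z).
\]
Hence $\supp\nu\subset\R$. Now $u-u_0$ is continuous, is harmonic off a compact subset of $\R$, and vanishes near infinity. Therefore $u=u_0$.

(ii) Suppose each $F_N$ is even or odd. By (C) it is bounded on $|s|\ge N+1$, so it is rational with poles in $[-N,N]$. By Lemma \ref{lem:rigid}, $\Phi=P_K$ with $\Psi$ univalent on $|w|>1$. By (A), $b_1=\pm1$. The area theorem, $\sum k|b_k|^2\le1$, then forces $b_k=0$ for $k\ge2$.

Real translations do not change $F_N$, so it remains to prove (\ref{eq:skew}). For $\Psi=w+t/w$, let $mP_m$ be the derivative of the polynomial that takes $w+t/w$ to $w^m+t^mw^{-m}$. Then $P_m$ is monic of degree $m-1$, and $w\Psi'P_m(\Psi)=w^m-t^mw^{-m}$.

We apply (\ref{eq:forms1}) and (\ref{eq:forms2}) with $R=1$. They give $\la P_m,P_n\ra=0$ for $m\equiv n\bmod2$. For $m$ odd, $n$ even and $t=-1$, they give
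\[
\la P_m,P_n\ra=\frac{16ns}{(n^2-m^2)(s^2-n^2)},\qquad I(P_m)=\frac{4s}{s^2-m^2}.
\]
For $t=1$ they give the same values multiplied by $s/m$. The two matrices thus differ by a scaling of the rows and columns $m=1,3,\dots,2J-1$. Taking Pfaffians gives (\ref{eq:skew}).
\end{proof}

\subsection{The Proof of Lemma \ref{lem:rigid}}

Write $Z_N(s)$ for $Z_N^E(\Phi;s)$. Let $\sigma_N(\xi)$ be the measure of the set of monic $f\in E[x]$ of degree $N$ with $\Phi(f)\le\xi$. Then
\[
Z_N(s)/s=\int_0^\infty\sigma_N(\xi)\,\xi^{-s-1}\dd\xi\qquad(\Re s>dN).
\]
This rational function vanishes at infinity, because $Z_N$ is bounded on the line $\Re s=dN+1$. By Theorem \ref{thm:general}, its poles are simple and lie at integers in $[-CN,dN]$.

Expand it in partial fractions and use the uniqueness of Mellin transforms. We find that $\sigma_N=0$ on $(0,1)$, and that on $[1,\infty)$ the function $\xi^{-dN}\sigma_N(\xi)$ is a nonzero polynomial in $1/\xi$ of degree $O(N)$. In particular, the minimum of $\Phi$ on monic quadratics is $1$. Considering $(x-z)^2$ or $(x-z)(x-\bar z)$, we see that $\min u=0$. Let $K=\{u=0\}$.

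By Chebyshev's inequality, a polynomial of degree $n$ that is bounded by $1$ on $[\frac12,1]$ is bounded by $6^n$ on $[0,1]$. Hence $\sigma_N(\xi)\le e^{O(N)}\xi^{dN}\sigma_N(2)$, and so
\begin{equation}\label{eq:cheb}
Z_N(dN+1)\le e^{O(N)}\sigma_N(2).
\end{equation}
We estimate both sides in terms of roots. The Jacobian of the map from roots to coefficients is $|\Delta|^2$ in the complex case. In the real case it is $2^M|\Delta|$, where $M$ is the number of conjugate pairs \cite{S}.

Fix $\varepsilon>0$. A polynomial counted by $\sigma_N(2)$ has all its roots in the bounded set $\{\phi\le2\}$. All but at most $(\log2)/\varepsilon$ of them lie in $\{u\le\varepsilon\}$. Transfinite diameter equals capacity, and $\capa\{u\le\varepsilon\}\to\capa K$ as $\varepsilon\to0$ \cite[Chapter 5]{R}. Therefore
\begin{equation}\label{eq:upper}
\limsup_{N\to\infty}\frac2{dN^2}\log\sigma_N(2)\le\log\capa K .
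\end{equation}

For the other side, let $\nu_\varepsilon$ be the convolution of $\nu$ with normalized area on $|z|\le\varepsilon$. It has a bounded density. In the complex case, choose $N$ roots $\gamma_n$ independently from $\nu_\varepsilon$. In the real case, take $N$ even, choose $N/2$ roots in this way, and adjoin their conjugates. By Jensen's inequality,
\begin{align*}
\log Z_N(dN+1)&\ge\Ex\Big[d\log|\Delta|-(dN+1)\sum u(\gamma_n)\Big]-O_\varepsilon(N\log N)\\
&=\frac{dN^2}2\Big\{\iint\log|z-t|\dd\nu_\varepsilon\dd\nu_\varepsilon-2\int u\dd\nu_\varepsilon\Big\}-O_\varepsilon(N\log N).
\end{align*}
Since $u$ is continuous, both integrals tend to $\int u\dd\nu$ as $\varepsilon\to0$. With (\ref{eq:cheb}) and (\ref{eq:upper}), this gives $\log\capa K\ge-\int u\dd\nu$.

So $K$ has positive capacity and an equilibrium measure $\nu_K$. As $u=0$ on $K$, the logarithmic energy of $\nu-\nu_K$ is
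\[
-\int u\dd\nu+2\int u\dd\nu_K-\log\capa K\le0 .
\]
The difference of two distinct compactly supported probability measures of finite energy has positive energy \cite[Lemma I.1.8]{ST}. Hence $\nu=\nu_K$, and $\log\capa K=\int u\dd\nu=0$.

It remains to prove that $K$ is connected. The function $u$ is positive and harmonic off $K$, and by the maximum principle $\C\setminus K$ is connected. Suppose $u$ has a critical point $z_0\notin K$. In a local conformal coordinate $\zeta$ we have $u-u(z_0)=\Re\zeta^m$ with $m\ge2$. So the set $\{|u-u(z_0)|\le\varepsilon\}$ has area $\gg\varepsilon\log(1/\varepsilon)$ in any fixed neighborhood of $z_0$. If $z_0$ is real, this set also meets $\R$ in length $\gg\sqrt\varepsilon$.

But $\sigma_1$ and $\sigma_2$ are locally Lipschitz on $(1,\infty)$. If $E=\C$, the area bound contradicts this for $\sigma_1$. If $E=\R$ and $z_0\notin\R$, it contradicts this for $\sigma_2$, through the local diffeomorphism $z\mapsto(x-z)(x-\bar z)$. If $E=\R$ and $z_0\in\R$, the length bound contradicts this for $\sigma_1$.

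Thus $u:\C\setminus K\to(0,\infty)$ is a proper submersion, and all its level sets are diffeomorphic. The high ones are Jordan curves, so each $\{u\le c\}$ with $c>0$ is a closed Jordan domain. Their decreasing intersection $K$ is connected. \qed

\begin{thebibliography}{99}
\bibitem{B} F. Barroero, Algebraic $S$-integers of fixed degree and bounded height, arXiv:1309.7849.
\bibitem{CV} S.-J. Chern and J. D. Vaaler, The distribution of values of Mahler's measure, \emph{J. Reine Angew. Math.} 540 (2001), 1--47.
\bibitem{CR} D. M. Cifarelli and E. Regazzini, Distribution functions of means of a Dirichlet process, \emph{Ann. Statist.} 18 (1990), 429--442.
\bibitem{D} H. Davenport, On a principle of Lipschitz, \emph{J. London Math. Soc.} 26 (1951), 179--183; corrigendum, 39 (1964), 580.
\bibitem{JV} K. Johansson and F. Viklund, Coulomb gas and the Grunsky operator on a Jordan domain with corners, arXiv:2309.00308.
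\bibitem{KKYY} N. J. Kalton, A. Koldobsky, V. Yaskin and M. Yaskina, The geometry of $L_0$, \emph{Canad. J. Math.} 59 (2007), 1029--1049.
\bibitem{KN} R. Killip and I. Nenciu, Matrix models for circular ensembles, \emph{Int. Math. Res. Not.} (2004), 2665--2701; arXiv:math/0410034.
\bibitem{L} L. Liechti, On the arithmetic and the geometry of skew-reciprocal polynomials, \emph{Proc. Amer. Math. Soc.} 147 (2019), 5131--5139.
\bibitem{NTT} F. Nakano, H. D. Trinh and K. D. Trinh, The spectral measures of random Jacobi matrices related to beta ensembles at high temperature and Dirichlet processes, arXiv:2601.13674.
\bibitem{R} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.
\bibitem{ST} E. B. Saff and V. Totik, \emph{Logarithmic potentials with external fields}, Springer, 1997.
\bibitem{Se} J. Sethuraman, A constructive definition of Dirichlet priors, \emph{Statist. Sinica} 4 (1994), 639--650.
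\bibitem{S} C. D. Sinclair, The range of multiplicative functions on $\C[x]$, $\R[x]$ and $\Z[x]$, \emph{Proc. London Math. Soc.} 96 (2008), 697--737. Numbering follows arXiv:math/0509591.
\bibitem{SY1} C. D. Sinclair and M. L. Yattselev, Universality for ensembles of matrices with potential theoretic weights on domains with smooth boundary, arXiv:1108.3052.
\bibitem{SY2} C. D. Sinclair and M. L. Yattselev, Root statistics of random polynomials with bounded Mahler measure, arXiv:1307.4128.
\bibitem{SY3} C. D. Sinclair and M. L. Yattselev, The reciprocal Mahler ensembles of random polynomials, arXiv:1806.02914.
\end{thebibliography}

\end{document}
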